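\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\n}{\mathsf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\xin}{\xi^{\rm ini}}
\newcommand{\cE}{\mathcal E}

\title{Uniform approximation of the 2$d$ Navier--Stokes equation\\ by stochastic vortices down to the optimal scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ Brownian vortices in the plane, with circulations of either sign. They interact through the Biot--Savart kernel, regularized at an arbitrary vanishing scale or not at all. We prove that the empirical vorticity, mollified at scale $h$, converges to the Navier--Stokes solution uniformly on $[\tau,\infty)\times\R^2$, for all $\tau>0$, if and only if $Nh^2/\log N\to\infty$. The initial configuration only has to converge weakly to a nonzero finite measure. For $h=N^{-\beta}$ this replaces the known range $\beta<1/4$ by the optimal range $\beta<1/2$. For well-sampled data we also find the exact asymptotics of the uniform error. The proofs rest on a bound for the number of vortices in small discs, valid for every starting configuration.
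\end{abstract}

\section{Introduction}

The purpose of this paper is to find the smallest scale at which a system of stochastic vortices reproduces a two-dimensional viscous flow in the uniform norm. For a viscosity $\nu>0$, the vorticity of the flow solves
\begin{equation}\label{NS}
\partial_t\xi+\operatorname{div}\big(\xi\,(K*\xi)\big)=\nu\Delta\xi,\qquad K(x)=\frac{x^\perp}{2\pi|x|^2},\qquad x\in\R^2 .
\end{equation}
Let $\xin$ be a finite signed measure. By Gallagher and Gallay \cite[Theorems 1.1 and 1.2]{GG}, there is exactly one $\xi\in C((0,\infty);L^1\cap L^\infty)$ that is bounded in $L^1$, satisfies the integral form of \eqref{NS} between any two positive times, and tends to $\xin$ as $t\to0$ against continuous functions vanishing at infinity. We call it \emph{the} solution. It is smooth for $t>0$, and $\|\xi_t\|_\infty$ is nonincreasing.

For a function $\Phi$ on $\R^2$ and $r>0$, write $\Phi_r=r^{-2}\Phi(\cdot/r)$. Fix a probability density $V\in C_c^\infty(\R^2)$, and put $K_\eps=K*V_\eps$ for $\eps>0$ and $K_0=K$. The particles solve
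\begin{equation}\label{IPS}
dX^i_t=b^i_t\,dt+\sqrt{2\nu}\,dW^i_t,\qquad b^i_t=\frac1N\sum_{j\ne i}a_jK_\eps(X^i_t-X^j_t),\qquad 1\le i\le N,
\end{equation}
where the $W^i$ are independent planar Brownian motions and $a_j/N$ is the circulation of vortex $j$. When $\eps=0$ and the initial positions are distinct, there is a unique strong solution and no collision occurs (Osada \cite{Os85}; see also \cite{FHM}). The empirical vorticity and its mollification at scale $h$ are
\[
S_t=\frac1N\sum_{i=1}^Na_i\delta_{X^i_t},\qquad g_t=V_h*S_t .
\]

Flandoli, Olivera and Simon \cite{FOS} took $\eps=h=N^{-\beta}$, truncated the drift, and assumed that $g_0$ is bounded in a Bessel potential space $H^\alpha_p$ with $p>2$ and $2/p<\alpha<1$. They proved that $g\to\xi$ locally uniformly on bounded time intervals, provided $\beta<1/(4+2\alpha-4/p)<1/4$. We show that the true condition is $Nh^2/\log N\to\infty$. The truncation, the bound on $g_0$, the finite horizon and the link between $\eps$ and $h$ can all be dropped.

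\subsection{Related works}

Weak convergence of $S_t$ has a long history. We refer to \cite{MP,Me} for regularized kernels, to Fournier, Hauray and Mischler \cite{FHM} for $\eps=0$, and to Jabin and Wang \cite{JW} for entropy estimates.

Strong convergence of mollified empirical measures goes back to Oelschl\"ager \cite{Oe}, and the semigroup method of \cite{FOS} comes from \cite{FLO}. The closest later result is due to Olivera, Richard and Toma\v sevi\'c \cite{ORT}. For $\eps=h=N^{-\beta}$ they obtain rates in $L^1\cap L^r$, $r>2$, under the condition $\beta<1/(4-4/r)$, and they remove the truncation. At $r=\infty$ this is again $\beta<1/4$, which is the best range that we know of for the uniform norm. Kinetic systems and Besov norms are treated in \cite{HJMRZ}, and common noise in \cite{GL,KOS}. Entropy estimates for moderately interacting vortices appear in \cite{dS}. The time-uniform estimates of \cite{CRT} concern confined particles with a small kernel in $L^k$, $k>2$, which excludes $K$. Nguyen and Serfaty \cite{NS} use mollifications at many scales to study singular mean-field limits.

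For independent samples, the exact uniform error of a kernel estimator is classical; see Gin\'e and Guillou \cite{GiGu}. Della Maestra and Hoffmann \cite{DH} study such estimators for particles with regular interaction.

Besides the mild formulation of \cite{FLO,FOS}, we borrow three ideas. Osada \cite{Os85,Os87} obtained Gaussian bounds from the fact that $K$ is the divergence of a bounded matrix. We track their dependence on $N$ by Davies' logarithmic Sobolev method \cite{Da}. We control close encounters by applying It\^o's formula to a power of $|X^i-X^j|$, as Fournier and Jourdain \cite{FJ} do for the Keller--Segel system. The main new ingredient is Proposition \ref{P1}, a particle counterpart of the smoothing estimate $\|\xi_t\|_\infty\le C/t$ (see \cite{CL}).

\subsection{Notations and results}

\begin{itemize}
\item We set $L=\log N$ and $\ell=\sqrt{L/N}$, and we always take $N$ large.
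\item $\mu_t=\frac1N\sum_i\delta_{X^i_t}$, and $\n_t(r)$ is the largest number of particles in a closed disc of radius $r$ at time $t$. By covering, $\n_t(R)\le C(R/r)^2\n_t(r)$ for $R\ge r$.
\item $\|\cdot\|_{\rm BL}$ is the norm dual to bounded Lipschitz functions. On probability measures it metrizes weak convergence.
\item ``With high probability'' means with probability tending to one.
\end{itemize}

\begin{assumption}\label{A}
\begin{enumerate}
\item The scales $\eps=\eps_N\ge0$ and $h=h_N>0$ tend to zero.
\item The circulations and initial positions may depend on $N$ and are independent of the Brownian motions. They satisfy $0<|a_i|\le\Gamma$ for a constant $\Gamma$. The positions are distinct if $\eps=0$.
\item $\|S_0-\xin\|_{\rm BL}\to0$ in probability, where $\xin$ is a finite signed measure.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{T1}
Let Assumption \ref{A} hold.
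\begin{enumerate}
\item[(i)] If $Nh^2/\log N\to\infty$, then for every $\tau>0$,
\[
\sup_{t\ge\tau}\ \sup_{x\in\R^2}|g_t(x)-\xi_t(x)|\longrightarrow0\quad\text{in probability.}
\]
\item[(ii)] One can take $\tau=0$ in (i) if, in addition, $h\le L^{-3}$, $\|g_0-\xin\|_\infty\to0$ in probability, and $\n_0(h)/(Nh^2)$ is bounded in probability. The last condition follows from the previous one when all $a_i=1$.
\item[(iii)] Suppose that $\liminf Nh^2/\log N<\infty$. Let $t>0$, and let $B$ be an open disc on which $\xi_t\not\equiv0$. Then there is $c>0$ such that
\[
\limsup_{N\to\infty}\PP\Big(\sup_{x\in B}|g_t(x)-\xi_t(x)|>c\Big)=1 .
\]
\end{enumerate}
\end{theorem}

To state the rate, let $\xin$ be a bounded probability density. Let $\xi^\eps$ be the bounded mild solution of \eqref{NS} with $K_\eps$ in place of $K$, so that $\xi^0=\xi$. The velocity is divergence free, hence $\|\xi^\eps_t\|_p\le\|\xin\|_p$ for all $p$. We ask that, for some constant $C_0$,
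\begin{equation}\label{disc}
\Big|S_0(R)-\int_R\xin\Big|\le C_0\,\ell\,(\operatorname{diam}R+\ell)\quad\text{for all axis-parallel rectangles }R .
\end{equation}
Independent samples from $\xin$ satisfy \eqref{disc} with high probability. Indeed, the Vapnik--Chervonenkis relative deviation inequality \cite[Theorem 5.1]{BBL} bounds the left side by $C(\ell(\int_R\xin)^{1/2}+\ell^2)$, simultaneously for all $R$.

\begin{theorem}\label{T2}
Let Assumption \ref{A} hold with all $a_i=1$ and $\xin$ a bounded probability density, and let \eqref{disc} hold with high probability. Suppose that $Nh^2/\log N\to\infty$ and $h\le N^{-c}$ for some $c>0$. Let $0<\tau<T<\infty$. Then there is $C$ such that, with high probability,
\begin{equation}\label{rate}
\sup_{0\le t\le T}\|g_t-V_h*\xi_t\|_\infty\le C\Big(\sqrt{\frac{\log N}{Nh^2}}+\eps\log^2N\Big).
\end{equation}
Moreover, in probability,
\begin{equation}\label{exact}
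\sqrt{\frac{Nh^2}{\log(1/h)}}\ \sup_{\tau\le t\le T}\|g_t-V_h*\xi^\eps_t\|_\infty\longrightarrow\sqrt{8\|\xi_\tau\|_\infty}\ \|V\|_2 .
\end{equation}
\end{theorem}

The system of \cite{FOS} has the drift $F\big((K*g_t)(X^i_t)\big)$, where $F$ truncates each coordinate at a level $M\ge c_K(1+\|\xin\|_\infty)$. Here $c_K$ is any constant such that $\|K*f\|_\infty\le c_K(\|f\|_1+\|f\|_\infty)$ for all $f$.

\begin{corollary}\label{Cor}
Let Assumption \ref{A} hold with all $a_i=1$, $\eps=h=N^{-\beta}$, and $\xin$ a bounded probability density. Let $g_0$ be bounded in probability in $H^\alpha_p$, where $p>2$ and $2/p<\alpha<1$. Then, for \eqref{IPS} and for the truncated system alike, $g\to\xi$ in probability
\begin{itemize}
\item uniformly on $[0,T]\times\R^2$, if $0<\beta<1/2$;
\item strongly in $C([0,T];W^{\eta,p}_{\rm loc})$ for $\eta<\alpha$, and weakly in $L^2([0,T];H^\alpha_p)$, if $0<\beta<1/(2+2\alpha)$.
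\end{itemize}
\end{corollary}

\begin{remark}
The second item is the conclusion of the main theorem of \cite{FOS}, in a strictly larger range of $\beta$. Theorem \ref{T1} also covers initial data with atoms, such as that of the Lamb--Oseen vortex.
\end{remark}

\begin{remark}
For one independent sample in the plane, the constant corresponding to $8$ in \eqref{exact} is $4$ \cite{GiGu}. The supremum in time doubles it, since space-time contains about $h^{-4}$ parabolic cells of size $h$. Theorem \ref{T2} is limited to bounded time intervals and equal circulations. We do not claim that the exponent $1/(2+2\alpha)$ in Corollary \ref{Cor} is optimal.
\end{remark}

Section \ref{S2} derives the two theorems from two propositions, which are proved in Section \ref{S3}. Corollary \ref{Cor} is proved in Appendix \ref{App}.

\section{Strategy and proofs of the theorems}\label{S2}

The argument has three stages.
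\begin{enumerate}
\item We bound the number of vortices in small discs, whatever the starting point (Proposition \ref{P1}).
\item With this bound, the mild equation for $g$ becomes the mild Navier--Stokes equation up to small errors (Proposition \ref{P2}).
\item Compactness and uniqueness give the convergence. The Brownian term gives the converse and the exact rate.
\end{enumerate}

A change of time replaces $\nu$ by $1$ and $K$ by $K/\nu$. A constant factor in $K$ only affects the constants $C$ below, so we take $\nu=1$. By conditioning on the initial data and passing to subsequences, we may assume that the circulations and initial positions are deterministic. Constants never depend on $N$ or $\eps$. Note that $|K_\eps(x)|\le C/|x|$, and that $\lambda X_{t/\lambda^2}$ solves \eqref{IPS} with $\lambda\eps$ in place of $\eps$.

We often use the following inequality for a continuous martingale $M$ with $M_0=0$:
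\begin{equation}\label{mart}
\PP\big(|M_t|\ge y,\ [M]_t\le q\big)\le2e^{-y^2/(2q)} .
\end{equation}

\subsection{The heat semigroup}

Let $G_s(x)=(4\pi s)^{-1}e^{-|x|^2/(4s)}$ and $\Theta_\lambda(x)=\lambda^{-2}(1+|x|/\lambda)^{-3}$. Given $\Phi\in C_c^\infty(\R^2)$ and $r>0$, put $\psi_s=G_s*\Phi_r$. Differentiating whichever factor has the larger scale gives
\begin{equation}\label{env}
|\nabla^k\psi_s|\le C\lambda^{-k}\Theta_\lambda,\qquad\lambda=\sqrt{s+r^2},\quad0\le k\le3 .
\end{equation}
Summing over dyadic annuli, we also have
\begin{equation}\label{env2}
\n_t(\rho)\le CN\rho^2\quad\Longrightarrow\quad\|\Theta_\lambda*\mu_t\|_\infty\le C'\ \text{ for all }\lambda\ge\rho .
\end{equation}

\subsection{The mild equation and two bounds}

It\^o's formula for $s\mapsto(\psi_{t-s}*S_s)(x)$ gives
\begin{equation}\label{mild}
(\Phi_r*S_t)(x)=(\psi_t*S_0)(x)-\frac1N\sum_ia_i\int_0^tb^i_s\cdot\nabla\psi_{t-s}(x-X^i_s)\,ds+Z_t(x),
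\end{equation}
where $Z$ is the continuous version of
\[
Z_t(x)=-\frac{\sqrt2}N\sum_ia_i\int_0^t\nabla\psi_{t-s}(x-X^i_s)\cdot dW^i_s .
\]
By the bracket of $Z_t(x)$ we mean that of this stochastic integral, with $(t,x)$ frozen in the integrand.

\begin{proposition}\label{P1}
The following hold for every initial configuration, with constants depending only on $\Gamma$, $V$ and $A$.
\begin{enumerate}
\item[(a)] For $A\ge1$, $t\ge0$ and $r>0$,
\[
\PP\Big(\n_t(r)>C_A\big(Nr^2\|G_{t+r^2}*\mu_0\|_\infty+L\big)\Big)\le N^{-A}.
\]
\item[(b)] With probability at least $1-C/N$,
\[
\n_t(r)\le C\Big(\frac{Nr^2}t+L\Big)\quad\text{for all }t\ge1/N\text{ and }0<r\le1 .
\]
\end{enumerate}
\end{proposition}

Fix a smooth radial probability density $\varpi$ supported in the unit disc. By the mean value property, $K*\varpi_\rho=K$ outside the disc of radius $\rho$. Given $\rho$, set
\[
\omega_t=\varpi_\rho*S_t,\qquad U_t=K_\eps*\omega_t .
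\]

\begin{proposition}\label{P2}
Fix $T$, $C_0$, $\Phi$ and $\kappa\in(0,1]$. Let $\ell\le\rho\le L^{-3}$ and $\rho\le r\le N$, and assume $\n_0(\rho)\le C_0N\rho^2$. With probability at least $1-C/N$, the following hold on $[0,T]$, with $C$ independent of $\kappa$.
\begin{enumerate}
\item[(a)] $\n_t(\rho)\le CN\rho^2$, $\ \|\omega_t\|_\infty+\|U_t\|_\infty\le C$ and $\|\nabla K*\omega_t\|_\infty\le CL$.
\item[(b)] $\displaystyle\Big\|\Phi_r*S_t-\psi_t*S_0+\int_0^t\nabla\psi_{t-s}*(U_s\omega_s)\,ds-Z_t\Big\|_\infty\le\frac{C\rho L^2}{1+r}$.
\item[(c)] $\|Z_t\|_\infty\le C\ell/r$. Moreover $|Z_t(x)|\le N^{-3}$ unless $x$ is within $N^3$ of an initial position, and
\[
|Z_t(x)-Z_{t'}(x')|\le C\kappa\ell/r\quad\text{whenever }|x-x'|\le\kappa r,\ |t-t'|\le\kappa^2r^2 .
\]
\end{enumerate}
\end{proposition}

\subsection{Compactness and passage to the limit}

Assume $Nh^2/L\to\infty$, that is, $\ell/h\to0$. For an integer $k\ge1$, let $\Omega_{N,k}$ be the event on which:
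\begin{itemize}
\item the bound of Proposition \ref{P1}(b) holds;
\item the bounds of Proposition \ref{P2} hold for the system restarted at time $1/k$, with $T=k$, $\rho=\ell$, $r=h$ and $\Phi=V$;
\item $\frac1N\sum_i|X^i_q-X^i_0|^2\le Cq$ for the first $k$ positive rationals $q$.
\end{itemize}
The first item gives $\n_{1/k}(\ell)\le C_kN\ell^2$, which is the hypothesis needed for the second. The Markov property and \eqref{G1} below then give $\PP(\Omega_{N,k})\to1$. So there are $k_N\to\infty$ such that $\bigcap_{k\le k_N}\Omega_{N,k}$ has probability tending to one. It suffices to choose an arbitrary sample point in this event for each $N$, and to prove convergence of the resulting deterministic sequence.

For this sequence,
\begin{equation}\label{gbd}
\|g_t\|_1\le\Gamma,\qquad\|g_t\|_\infty\le C/t+C\ell^2/h^2\qquad(t\ge1/N).
\end{equation}
Also, for each $k$, uniformly on $[1/k,k]\times\R^2$,
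\begin{equation}\label{gmild}
g_t=G_{t-1/k}*g_{1/k}-\int_{1/k}^t\nabla G_{t-s}*V_h*(U_s\omega_s)\,ds+o(1),\qquad\|U_s\|_\infty+\|\omega_s\|_\infty\le C_k .
\end{equation}

Let $(x_N)$ be any sequence in $\R^2$, and move the origin of the $N$-th system to $x_N$. Along a subsequence, $x_N$ converges or tends to infinity. The shifted $S_0$ then converges in distributions to a measure $\tilde\xi^{\rm ini}$, which is a translate of $\xin$ in the first case and zero in the second.

The first two terms on the right of \eqref{gmild} are bounded and equicontinuous on $[2/k,k]\times\R^2$. Hence a further subsequence of the shifted $g$ converges locally uniformly on $(0,\infty)\times\R^2$ to a continuous function $\tilde\xi$. It satisfies $\|\tilde\xi_t\|_1\le\Gamma$ and $\|\tilde\xi_t\|_\infty\le C/t$.

Fix $s>0$. The functions $\omega_s$ are bounded in $L^1\cap L^\infty$, and $\omega_s-g_s\to0$ in distributions. So $\omega_s\to\tilde\xi_s$ weakly in $L^{3/2}$ and in $L^3$. Since $K\in L^{3/2}+L^3$, the functions $K*\omega_s$ are equicontinuous and converge pointwise. Thus $U_s\to K*\tilde\xi_s$ locally uniformly, and $V_h*(U_s\omega_s)\to(K*\tilde\xi_s)\tilde\xi_s$ weakly-$*$ in $L^\infty$.

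We can therefore pass to the limit in \eqref{gmild}. The function $\tilde\xi$ satisfies the integral form of \eqref{NS} from each time $1/k$, hence between any two positive times. This equation also gives $\tilde\xi\in C((0,\infty);L^1\cap L^\infty)$. Finally, the third item above gives
\[
|\langle\tilde\xi_t-\tilde\xi^{\rm ini},\phi\rangle|\le C\|\nabla\phi\|_\infty\sqrt t,\qquad\phi\in C_c^\infty,
\]
first for rational $t$, and then for all $t>0$ by continuity.

\subsection{Uniqueness and conclusion}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
By \cite{GG}, $\tilde\xi$ is the solution with datum $\tilde\xi^{\rm ini}$. So it is the corresponding translate of $\xi$, or zero. As $|x|\to\infty$, $\xi_t(x)\to0$ uniformly for $t\in[\tau,T]$. In both cases, then, $g_{t_N}(x_N)-\xi_{t_N}(x_N)\to0$ along the subsequence, for any $t_N\in[\tau,T]$. Since $(x_N)$ was arbitrary, the convergence is uniform on $[\tau,T]\times\R^2$. By \eqref{gbd}, the error for $t\ge T$ is at most $C/T+o(1)$, and we let $T\to\infty$.
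\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
We may assume $\n_0(h)\le C_0Nh^2$. Proposition \ref{P2} with $\rho=r=h$ and $\Phi=V$ gives, with high probability,
\[
\|g_t-G_t*g_0\|_\infty\le C\sqrt t+ChL^2+C\ell/h\qquad(0\le t\le1).
\]
Letting $N\to\infty$ and using (i), we get $\|\xi_t-G_t*\xin\|_\infty\le C\sqrt t$. Hence
\[
\sup_{t\le\tau}\|g_t-\xi_t\|_\infty\le\|g_0-\xin\|_\infty+C\sqrt\tau+o(1),
\]
and we combine this with (i) for small $\tau$. When all $a_i=1$, we have $\n_0(h)\le CNh^2\|g_0\|_\infty$, because $V$ is bounded below on some disc.
\end{proof}

\subsection{Necessity of the condition}

\begin{proof}[Proof of Theorem \ref{T1}(iii)]
Pass to a subsequence along which $Nh^2\le AL$, and put $t'=t-h^2$. We may assume that $\xi_t>0$ on a disc $B'$ whose closure lies in $B$; the negative case is symmetric. The statements below hold with high probability.

\medskip\noindent\textbf{Step 1: many occupied squares.}
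Part (i), applied with the scale $N^{-1/4}$ in place of $h$, shows that $S_{t'}\to\xi_t$ in distributions. So for some $c_1>0$, at time $t'$ the disc $B'$ contains at least $c_1N$ particles with $a_i\ge c_1$. Call these particles strong.

Tile the plane by squares of side $h$, and let $k=\lceil\theta Nh^2\rceil$ with $\theta>0$ small. At most $Ch^{-2}$ squares meet $B'$. Those with fewer than $k$ strong particles therefore contain at most $C\theta N\le c_1N/2$ of them altogether. By Proposition \ref{P1}(b), each square contains at most $CL$ particles. We can thus select $n\ge cN/L^3$ squares that contain at least $k$ strong particles each, and whose centres $z_j\in B$ are at mutual distance at least $Lh$. Let $I_j$ be a set of $k$ strong particles in square $j$. All these choices are made at time $t'$.

\medskip\noindent\textbf{Step 2: removal of the drift.}
Let $Y^i=X^i_{t'}+\sqrt2(W^i_t-W^i_{t'})$. We have $\n_s(h)\le CL$ on $[t',t]$. So \eqref{Dtail} below, with $r=h$ and $m=C\ell^2$, gives $\max_i|X^i_t-Y^i|\le Ch\ell$. Define
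\[
\hat g_j=\frac1N\sum_{i\notin\bigcup_{l\ne j}I_l}a_iV_h(z_j-Y^i).
\]
No Brownian increment reaches $Lh/2$, so the omitted terms vanish. At most $CL$ particles contribute to $\hat g_j$ or to $g_t(z_j)$. Hence
\begin{equation}\label{hatg}
\max_j|g_t(z_j)-\hat g_j|\le\frac{C\ell L}{Nh^2}=o\Big(\frac k{Nh^2}\Big).
\end{equation}

\medskip\noindent\textbf{Step 3: independent trials.}
Condition on the past at time $t'$ and on the $Y^i$ with $i\notin\bigcup_jI_j$. The $\hat g_j$ are then independent. There are $p_0,v_0>0$ such that, for $i\in I_j$, each of the events
\[
V_h(z_j-Y^i)=0\qquad\text{and}\qquad V_h(z_j-Y^i)\ge v_0h^{-2}
\]
has probability at least $p_0$. So the contribution of $I_j$ to $\hat g_j$ vanishes with probability at least $p_0^k$, and it is at least $c_1v_0k/(Nh^2)$ with probability at least $p_0^k$. One of these two outcomes forces
\[
|\hat g_j-\xi_t(z_j)|\ge\frac{c_1v_0k}{2Nh^2}.
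\]
For small $\theta$ we have $p_0^k\ge p_0N^{-1/2}$. The probability that this inequality fails for every $j$ is then at most $(1-p_0N^{-1/2})^n\to0$. By \eqref{hatg}, we may take $c=c_1v_0\theta/4$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Condition \eqref{disc} gives $\n_0(\ell)\le CN\ell^2$. We use Proposition \ref{P2} with $\rho=\ell$, for $O(L)$ pairs $(\Phi,r)$ simultaneously.

\medskip\noindent\textbf{Step 1: the initial error.}
Let $f$ be smooth and supported in a square $R$ with lower left corner $y_0$. Write $[y_0,y]$ for the rectangle with opposite corners $y_0$ and $y$. Then
\[
\langle S_0-\xin,f\rangle=\int_R\partial_1\partial_2f(y)\,(S_0-\xin)([y_0,y])\,dy .
\]
Hence \eqref{disc} implies
\begin{equation}\label{init}
\|\Phi_r*(S_0-\xin)\|_\infty\le C\ell/r\quad(r\ge\ell),\qquad\|G_\tau*(S_0-\xin)\|_\infty\le C_\tau\ell .
\end{equation}
For the second bound, split $G_\tau$ with a partition of unity at scale one.

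\medskip\noindent\textbf{Step 2: the nonlinear term.}
Let $\eps'\in\{0,\eps\}$, and put
\[
\xi'=\xi^{\eps'},\qquad u=K_{\eps'}*\xi',\qquad v=K*(\omega-\xi'),\qquad e(t)=\|v_t\|_\infty+|\eps-\eps'|L .
\]
Proposition \ref{P2}(a) gives $\|U-u\|_\infty\le Ce$. Moreover $\|\omega\|_2$, $\|u\|_\infty$ and $\|\nabla u\|_2$ are bounded. Write $U\omega-u\xi'=(U-u)\omega+u\operatorname{curl}v$, and integrate by parts in the second term. By \eqref{env},
\[
\|\nabla\psi_s*(U\omega-u\xi')\|_\infty\le Ce\,\big(\|\nabla\psi_s\|_2+\|\nabla^2\psi_s\|_1\big)\le\frac{Ce}{s+r^2}.
\]
Subtracting the mild equation of $\xi'$ from Proposition \ref{P2}(b), we obtain
\begin{equation}\label{diff}
\big\|\Phi_r*(S_t-\xi'_t)-\psi_t*(S_0-\xin)-Z_t\big\|_\infty\le C\int_0^t\frac{e(s)\,ds}{t-s+r^2}+\frac{C\ell L^2}{1+r}.
\end{equation}

First take for $\Phi$ the components of $K*\varpi-K*\varpi_2\in C_c^\infty$. Then $r\Phi_r=K*\varpi_r-K*\varpi_{2r}$. Summing over $r=2^j\ell\le N$ gives $K*\varpi_\ell$, up to a function bounded by $C/N$. Also $\|K*\varpi_\ell*\xi'-K*\xi'\|_\infty\le C\ell$. Multiply \eqref{diff} by $r$ and sum. Using \eqref{init}, Proposition \ref{P2}(c) and $\sum_rr/(s+r^2)\le Cs^{-1/2}$, we get
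\[
e(t)\le C\ell L^3+|\eps-\eps'|L+C\int_0^t\frac{e(s)}{\sqrt{t-s}}\,ds .
\]
The singular Gronwall lemma gives $e\le C(\ell L^3+|\eps-\eps'|L)$ on $[0,T]$.

Now take $\Phi=V$ and $r=h$ in \eqref{diff}. Uniformly on $[0,T]\times\R^2$,
\begin{equation}\label{expan}
g_t-V_h*\xi'_t=G_t*V_h*(S_0-\xin)+Z_t+O\big(\ell L^4+|\eps-\eps'|L^2\big).
\end{equation}
Since $h\le N^{-c}$, we have $\ell L^4=o(\ell/h)$. With $\eps'=0$ this proves \eqref{rate}. With $\eps'=\eps$, and by \eqref{init}, it reduces \eqref{exact} to the claim
\begin{equation}\label{Zclaim}
\sup_{[\tau,T]\times\R^2}|Z|=(1+o(1))\sqrt{8q_*\log(1/h)},\qquad q_*=\sigma^2\|\xi_\tau\|_\infty\|V\|_2^2,\quad\sigma^2=\frac1{Nh^2}.
\end{equation}
Here and below, $o(1)$ is meant in probability. Note that $\log(1/h)$ is comparable to $L$.

\medskip\noindent\textbf{Step 3: the bracket.}
The bracket of $Z_t(x)$ is
\[
Q(t,x)=\frac2N\int_0^t\big(|\nabla\psi_s|^2*S_{t-s}\big)(x)\,ds .
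\]
By \eqref{env} and \eqref{env2}, the times $s\ge\Lambda h^2$ contribute at most $C\sigma^2/\Lambda$. For $s\le\Lambda h^2$, replace $S$ by $V_{h'}*S$, where $h'=\sqrt{\ell h}$. This costs $O(\sigma^2h'/h)=o(\sigma^2)$. By Theorem \ref{T1}(i), $V_{h'}*S\to\xi$ uniformly on $[\tau/2,T]\times\R^2$. Finally $2\int_0^\infty\|\nabla\psi_s\|_2^2\,ds=h^{-2}\|V\|_2^2$. Letting $N\to\infty$ and then $\Lambda\to\infty$, we find
\begin{equation}\label{Q}
Q(t,x)=\sigma^2\big(\xi_t(x)\|V\|_2^2+o(1)\big)\quad\text{uniformly on }[\tau,T]\times\R^2 .
\end{equation}

\medskip\noindent\textbf{Step 4: upper bound.}
Fix $\kappa\in(0,1)$, and take a grid in $[\tau,T]\times\R^2$ of mesh $\kappa^2h^2$ in time and $\kappa h$ in space. By Proposition \ref{P2}(c), up to an error $C\kappa\sigma\sqrt L$, it suffices to bound $Z$ at the grid points within $N^3$ of an initial position. There are at most $N^{10}$ of them.

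Choose a disc outside which $\xi\le\kappa^2$ on $[\tau,T]$. At the grid points outside this disc, $Q\le C\kappa^2\sigma^2$, so \eqref{mart} gives $|Z|\le C\kappa\sigma\sqrt L$ at all of them with high probability. Inside the disc there are at most $C_\kappa h^{-4}$ grid points, and $Q\le(1+\kappa)q_*$. By \eqref{mart}, $|Z|\le(1+\kappa)\sqrt{8q_*\log(1/h)}$ at all of them, except with probability $2C_\kappa h^{4\kappa}+o(1)$. Letting $\kappa\to0$ gives the upper bound in \eqref{Zclaim}.

\medskip\noindent\textbf{Step 5: lower bound.}
Let $\xi_\tau$ attain its maximum at $x_*$. In the set $\{\tau\le t\le\tau+1/L,\ |x-x_*|\le1/L\}$, take the points $(t_j,x_j)$, $j\le n$, of a grid of mesh $Lh^2$ in time and $Lh$ in space. Then $\log n=(4+o(1))\log(1/h)$.

Let $M_j$ be the stochastic integral defining $Z_{t_j}(x_j)$, with its integrands restricted to
\[
t_j-Lh^2<s\le t_j,\qquad|X^i_s-x_j|<Lh/2 .
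\]
By \eqref{env} and Proposition \ref{P2}(a), the discarded part has bracket at most $C\sigma^2/\sqrt L$. By \eqref{mart} it is $o(\sigma\sqrt L)$, uniformly in $j$. By \eqref{Q}, the bracket of $M_j$ is $(1+o(1))q_*$, uniformly in $j$.

The space-time regions are disjoint, so these martingales are orthogonal. By Knight's theorem \cite[Section V.1]{RY}, on an extension of the probability space they are independent Brownian motions $B_j$ evaluated at their brackets. For each fixed $\kappa>0$, with high probability,
\[
\max_j\sup_{|q-q_*|\le\kappa q_*}|B_j(q)-B_j(q_*)|\le C\sqrt{\kappa q_*\log n}.
\]
Also $\max_jB_j(q_*)=(1+o(1))\sqrt{2q_*\log n}$. Letting $\kappa\to0$ proves \eqref{Zclaim}. \qed

\section{Technical proofs}\label{S3}

All estimates in this section are uniform in the initial configuration. By the Markov property, they may be applied from any later time.

\subsection{A Gaussian bound in dimension $2N$}

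\begin{lemma}\label{L1}
For $t>0$, the vector $X_t\in\R^{2N}$ has a density bounded by
\[
y\mapsto(C/t)^N\exp\big(-|y-X_0|^2/(Ct)\big),
\]
where $C$ depends only on $\Gamma$.
\end{lemma}

\begin{proof}
Let $\eps>0$ and $d=2N$. We have
\[
2\pi K=\big(-\partial_1\arctan(x_1/x_2),\ \partial_2\arctan(x_2/x_1)\big).
\]
So the drift $b$ of \eqref{IPS} is a smooth, bounded, divergence-free field on $\R^d$, and its $k$-th coordinate has the form $\partial_kB_k$ with $|B_k|\le\Gamma$.

Let $T_s$ be the Markov semigroup. For $\alpha\in\R^d$ and $0\le f_0\in C_c^\infty(\R^d)$, the function $f_s=e^{-\alpha\cdot x}T_s(e^{\alpha\cdot x}f_0)$ is smooth, has Gaussian decay, and solves
\[
\partial_sf=\Delta f+(2\alpha+b)\cdot\nabla f+(|\alpha|^2+\alpha\cdot b)f .
\]
Let $p\ge2$ and $v=f^{p/2}$. Integration by parts gives $|\int\alpha\cdot b\,v^2|\le2\Gamma|\alpha|\|v\|_2\|\nabla v\|_2$. Hence, with $\gamma=1+\Gamma^2$,
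\[
\int f^{p-1}\partial_sf\le-\frac1p\|\nabla v\|_2^2+\gamma p|\alpha|^2\|v\|_2^2 .
\]
The Euclidean logarithmic Sobolev inequality \cite[Theorem 8.14]{LL} states that, for all $a>0$,
\[
\int v^2\log\frac{v^2}{\|v\|_2^2}\le a\|\nabla v\|_2^2-\frac d2\log(\pi e^2a)\|v\|_2^2 .
\]
Take $p(s)=2(1-s/t)^{-1/2}$ and $a=p/\dot p=8t/p^2$. Then
\[
\frac d{ds}\log\|f_s\|_{p(s)}=\frac1{\|v\|_2^2}\Big(\frac{\dot p}{p^2}\int v^2\log\frac{v^2}{\|v\|_2^2}+\int f^{p-1}\partial_sf\Big)\le-\frac{d\,\dot p}{2p^2}\log\frac{8\pi e^2t}{p^2}+\gamma p|\alpha|^2 .
\]
Integrating over $[0,t)$ gives $\|f_t\|_\infty\le(C/t)^{d/4}e^{4\gamma|\alpha|^2t}\|f_0\|_2$.

The adjoint of $f_0\mapsto f_t$ is obtained by changing $(\alpha,b)$ into $(-\alpha,-b)$. So the same bound holds from $L^1$ to $L^2$. The kernel of $T_{2t}$ is therefore at most $(C/t)^{d/2}\exp(8\gamma|\alpha|^2t-\alpha\cdot(y-x))$, and we optimize in $\alpha$.

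For $\eps=0$, use the kernels $K*\varpi_\delta$. The corresponding system agrees with \eqref{IPS} until two particles come within distance $\delta$. As there are no collisions, the bound passes to the limit $\delta\to0$.
\end{proof}

We record three consequences. For $y\ge0$, $k\ge1$ and $0\le t_1<t_2$,
\begin{gather}
\PP\big(|X_t-X_0|^2>Ct(N+y)\big)\le e^{-y},\label{G1}\\
\PP\big(\n_t(r)\ge k\big)\le C^N(r^2/t)^{k-1},\label{G2}\\
\PP\Big(\sup_{t\in[t_1,t_2]}\n_t(r)\ge k\Big)\le C\Big(1+\frac{N(t_2-t_1)}{r^2}\Big)\sup_{t\in[t_1,t_2]}\PP\big(\n_t(2r)\ge k\big).\label{G3}
\end{gather}
The first follows from the exponential Chebyshev inequality. For the second, choose the $k$ particles in at most $2^N$ ways; the last $k-1$ of them must lie within $2r$ of the first.

For the third, take a grid in $[t_1,t_2]$ that contains $t_2$ and has mesh $cr^2/N$. Stop at the first time at which $\n_t(r)\ge k$. By \eqref{G1} and the strong Markov property, with conditional probability at least $1/2$ every particle is within $r$ of its stopped position at the next grid time. In that case $\n(2r)\ge k$ at this grid time.

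\subsection{The drift is small when the local mass is small}

\begin{lemma}\label{L2}
There are $\delta_0,c_0,C>0$ with the following property. Let $r>0$ and $0<m\le\delta_0$. Let $\zeta\le r^2$ be a stopping time such that $\n_t(r)\le mN$ for $t<\zeta$. Put
\[
X^{ij}=X^i-X^j,\qquad D_i=\int_0^\zeta|b^i_t|\,dt,\qquad q^i_t=\frac1N\sum_{j\ne i}\frac{\one_{|X^{ij}_t|\le r/2}}{|X^{ij}_t|}.
\]
Then
\begin{equation}\label{near}
\int_0^\zeta q^i_t\,dt\le C\Big(mr+mD_i+\frac1N\sum_{j\ne i}\int_0^\zeta\one_{|X^{ij}_t|\le r}|b^j_t|\,dt\Big)+M_i,
\end{equation}
where $M_i$ is a stochastic integral with bracket at most $Cm^2\zeta$. Moreover, for $y\ge0$ and $I\subset\{1,\dots,N\}$,
\begin{gather}
\PP\big(D_i>Cr(\sqrt m+m\sqrt y)\big)\le e^{-y},\label{Dtail}\\
\EE\exp\Big(\frac{c_0}{mr^2}\sum_{i\in I}D_i^2\Big)\le e^{|I|}.\label{Dexp}
\end{gather}
\end{lemma}

\begin{proof}
By scaling, take $r=1$. We may assume $m\ge1/N$, since otherwise $\zeta=0$.

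\medskip\noindent\textbf{Step 1: close pairs.}
Let $H(x)=\chi(x)|x|$, where $\chi$ is smooth, equals $1$ for $|x|\le1/2$, and is supported in the open unit disc. Then
\[
\Delta H\ge|x|^{-1}\one_{|x|\le1/2}-C\one_{|x|<1},\qquad|H|+|\nabla H|\le C\one_{|x|<1}.
\]
Apply It\^o's formula to $H(X^{ij})$. To justify this, first replace $|x|$ by $\sqrt{|x|^2+\delta}$, and then let $\delta\to0$ using Fatou's lemma. We get
\[
2\int_0^\zeta\Delta H(X^{ij})\,dt\le\big[H(X^{ij})\big]_0^\zeta-\int_0^\zeta\nabla H(X^{ij})\cdot\big((b^i-b^j)\,dt+\sqrt2\,d(W^i-W^j)\big).
\]
Sum over $j\ne i$ and divide by $2N$. At any time in $[0,\zeta]$ at most $mN$ indices $j$ contribute, unless $\zeta=0$. This gives \eqref{near}, with
\[
M_i=-\frac1{\sqrt2N}\sum_{j\ne i}\int_0^\zeta\nabla H(X^{ij})\cdot d(W^i-W^j).
\]
The matrix $(N^{-1}\one_{|X^{ij}|<1})_{i,j}$ has row and column sums at most $m$, so its operator norm is at most $m$. Therefore, for all $\lambda\in\R^N$,
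\begin{equation}\label{brk}
\text{the bracket of }\ \sum_i\lambda_iM_i\ \text{ is at most }\ Cm^2\zeta\sum_i\lambda_i^2 .
\end{equation}

\medskip\noindent\textbf{Step 2: closing the estimate.}
Before time $\zeta$, a disc of radius $R\ge1/2$ has $\mu_t$-mass at most $\min(CmR^2,1)$. Splitting at $R=m^{-1/2}$ gives $|b^i|\le C(q^i+\sqrt m)$. Let $T_i$ be the last term inside the parentheses in \eqref{near}. Then
\[
D_i\le C_1(\sqrt m+mD_i+T_i)+C_2M_i .
\]
Denote averages over $i$ by a bar. We have $T_i\le\bar D$ and $\bar T\le m\bar D$, and the $D_i$ are finite almost surely. Suppose $C_1m\le1/4$. Averaging the inequality gives $\bar D\le2C_1\sqrt m+2C_2\bar M$. Inserting this back gives
\[
D_i\le C\sqrt m+2C_2M_i+4C_1C_2\bar M .
\]
By \eqref{brk} and the exponential martingale, for all $\lambda_i\ge0$,
\begin{equation}\label{Lap}
\EE\exp\Big(\sum_i\lambda_iD_i\Big)\le\exp\Big(C\sqrt m\sum_i\lambda_i+Cm^2\sum_i\lambda_i^2\Big).
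\end{equation}
This implies \eqref{Dtail}.

Let $\mathcal N$ be a standard normal variable, so that $e^{y^2/2}\le\EE e^{y|\mathcal N|}$ for $y\ge0$. Apply \eqref{Lap} with $\lambda_i=\sqrt{2c_0/m}\,|\mathcal N_i|\one_{i\in I}$, where the $\mathcal N_i$ are independent copies of $\mathcal N$. The left side of \eqref{Dexp} is then at most
\[
\Big(\EE\exp\big(C\sqrt{c_0}\,|\mathcal N|+Cc_0\,\mathcal N^2\big)\Big)^{|I|},
\]
which is at most $e^{|I|}$ for small $c_0$.
\end{proof}

The next lemma says that, over one time step, products of Gaussians evolve almost as they do for independent particles. Decreasing $\delta_0$, we assume $\delta_0\le2c_0$.

\begin{lemma}\label{L3}
Let $0<s\le\sigma$ and $0<m\le\delta_0$. Put $\eta=\sqrt{ms/(2c_0\sigma)}$ and
\[
\cE=\{\n_t(\sqrt s)\le mN\text{ for all }t\le s\}.
\]
Then, for every $I\subset\{1,\dots,N\}$ and $z\in\R^2$,
\[
\EE\Big[\one_\cE\prod_{i\in I}G_\sigma(X^i_s-z)\Big]\le e^{3\eta|I|}\prod_{i\in I}G_{(1+\eta)(\sigma+s)}(X^i_0-z).
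\]
\end{lemma}

\begin{proof}
Put $\gamma_\sigma=4\pi\sigma G_\sigma$, $p=1+\eta\le2$, $p'=p/\eta$ and $Y^i=X^i_0+\sqrt2W^i_s$. Apply Lemma \ref{L2} with $r=\sqrt s$, where $\zeta$ is the minimum of $s$ and the first time at which $\n_t(\sqrt s)>mN$. On $\cE$ we have $|X^i_s-Y^i|\le D_i$. The inequality $|y+d|^2\ge|y|^2/p-|d|^2/\eta$ then gives
\[
\gamma_\sigma(X^i_s-z)\le\gamma_\sigma(Y^i-z)^{1/p}\,e^{D_i^2/(4\eta\sigma)}\quad\text{on }\cE .
\]
Take the product over $I$, and use H\"older's inequality with exponents $p$ and $p'$.

The $Y^i$ are independent, and
\[
\big(\EE\gamma_\sigma(Y^i-z)\big)^{1/p}=\Big(\frac\sigma{\sigma+s}\Big)^{1/p}\gamma_{p(\sigma+s)}(X^i_0-z)\le2^\eta p\cdot4\pi\sigma\,G_{p(\sigma+s)}(X^i_0-z).
\]
For the other factor, note that $p'/(4\eta\sigma)\le c_0/(ms)$. By \eqref{Dexp} and Jensen's inequality, this factor is at most $\exp(|I|ms/(4c_0\eta\sigma))=e^{\eta|I|/2}$. Finally, $2^\eta pe^{\eta/2}\le e^{3\eta}$.
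\end{proof}

\subsection{Proof of Proposition \ref{P1}}

Part (a) is immediate at $t=0$. By scaling, we may otherwise take $t=1$. Put $\sigma=r^2$ and $\Lambda=\|G_{1+\sigma}*\mu_0\|_\infty\le1$.

\medskip\noindent\textbf{Step 1: iteration of Lemma \ref{L3}.}
Let $\theta\in(0,1/16]$, to be chosen later. Going backwards from $t_0=1$, define
\[
s_j=\min(\theta t_j,\ \sigma+1-t_j),\qquad t_{j+1}=t_j-s_j,
\]
and stop at the first $J$ with $t_J\le N^{-2}$. Call step $j$ \emph{short} if $s_j<\theta t_j$. The short steps come first. They satisfy $s_j=2^j\sigma$ and $t_{j+1}\ge1/2$, and there are at most $\log_2^+(1/\sigma)$ of them. In the remaining steps, $t_j$ decreases geometrically and $\sigma+1-t_j\ge\theta/2$. In particular $J\le C_\theta L+\log_2^+(1/\sigma)$.

Given numbers $m_j\le\delta_0$, set
\[
\cE_j=\{\n_t(\sqrt{s_j})\le m_jN\text{ on }[t_{j+1},t_j]\},\qquad\cE=\{|X_{t_J}-X_0|\le1\}\cap\bigcap_{j<J}\cE_j .
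\]
By \eqref{G1}, the first event in $\cE$ fails with probability at most $e^{-2N}$.

Let $\sigma_0=\sigma$, $\eta_j=\sqrt{m_js_j/(2c_0\sigma_j)}$ and $\sigma_{j+1}=(1+\eta_j)(\sigma_j+s_j)$. Then $\sigma_j\ge\sigma+1-t_j\ge s_j$, so Lemma \ref{L3} applies at each step. For short steps $\eta_j\le C\sqrt{m_j}$. For the others $\eta_j\le C\sqrt{t_j}$, and these terms have sum at most $C_\theta$. Since $\sigma_J\ge1/2$, we also have $G_{\sigma_J}(y+d)\le CG_{2\sigma_J}(y)$ for $|d|\le1$. The Markov property therefore gives
\begin{equation}\label{prod}
\EE\Big[\one_\cE\prod_{i\in I}G_\sigma(X^i_1-z)\Big]\le B^{|I|}\prod_{i\in I}G_{2\sigma_J}(X^i_0-z),\qquad B=C_\theta\exp\Big(C_*\sum_{j\text{ short}}\sqrt{m_j}\Big),
\end{equation}
where $C_*$ does not depend on $\theta$.

\medskip\noindent\textbf{Step 2: counting.}
Suppose that $k$ particles lie in a disc of radius $r$. For every $z$ in that disc, each of them satisfies $G_\sigma(X^i_1-z)\ge(4\pi e\sigma)^{-1}$. Hence
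\[
\one_{\n_1(r)\ge k}\le\frac{(4\pi e\sigma)^k}{\pi\sigma}\int\sum_{|I|=k}\prod_{i\in I}G_\sigma(X^i_1-z)\,dz .
\]
We apply \eqref{prod} and the inequality $\sum_{|I|=k}\prod_{i\in I}y_i\le(e\sum_iy_i/k)^k$ for $y_i\ge0$. Since $2\sigma_J\ge1+\sigma$, the probability density $G_{2\sigma_J}*\mu_0$ is bounded by $\Lambda$. Thus
\begin{equation}\label{count}
\PP\big(\n_1(r)\ge k,\ \cE\big)\le CBN\Big(\frac{CBNr^2\Lambda}k\Big)^{k-1}.
\end{equation}

\medskip\noindent\textbf{Step 3: a first bound, with a loss.}
Fix $\delta\le\delta_0$ with $C_*\sqrt\delta\le\frac14\log2$, and take all $m_j=\delta$. On $[t_{j+1},t_j]$ we have $s_j\le2\theta t$. So \eqref{G2} and \eqref{G3} give
\[
\PP(\cE_j^c)\le CN\,C^N(8\theta)^{\delta N-1}\le e^{-2N},
\]
provided $\theta$ is small enough. We now fix such a $\theta$. For $r\le1$ we have $B\le C\sigma^{-1/4}=Cr^{-1/2}$. Inserting this in \eqref{count} and rescaling, we obtain, for all $t>0$ and $0<\varrho\le1$,
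\begin{equation}\label{first}
\PP\big(\n_t(\varrho\sqrt t)\ge k\big)\le CN\varrho^{-1/2}\Big(\frac{CN\varrho^{3/2}}k\Big)^{k-1}+C\log(N/\varrho)\,e^{-2N}.
\end{equation}

\medskip\noindent\textbf{Step 4: proof of (a).}
Assume first that $r\ge N^{-A}$. Keep $m_j=\delta$ for the steps that are not short. For the short steps, take
\[
m_j=\min\big(\delta,\ C_A'(s_j^{3/4}+L/N)\big).
\]
If $C_A'$ is large enough, \eqref{G3} and \eqref{first} give $\PP(\cE_j^c)\le N^{-A-1}$ for every $j$. There are now at most $C_AL$ short steps, so
\[
\sum_{j\text{ short}}\sqrt{m_j}\le C_A\sum_{j\text{ short}}s_j^{3/8}+C_AL\ell\le C_A .
\]
Hence $B\le C_A$, and (a) follows from \eqref{count}. If $r<N^{-A}$, we use $\n_1(r)\le\n_1(N^{-A})$ and $N^{1-2A}\le1$.

\medskip\noindent\textbf{Step 5: proof of (b).}
Let $s$ run over the powers of $2$ that are at least $1/(2N)$.

If $s\le N^6$, part (a) with $A=4$ and \eqref{G3} show that $\n_t(\ell\sqrt s)\le CL$ on $[s,2s]$, except with probability $CN^{-2}$. There are $O(L)$ such $s$. Monotonicity in $r$ and covering give the claimed bound on these intervals.

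For larger times, we claim that there is a constant $k_0$ with
\[
\PP\big(\n_t(2)\ge k_0\big)\le CN^4t^{-2}\qquad(t\ge N^6).
\]
For $t\le e^N$ this is \eqref{first} with $k=4$ and $\varrho=2/\sqrt t$. For $t\ge e^N$ it follows from \eqref{G2} with $k_0$ large, because $C^N\le t^{\log C}$. By \eqref{G3}, the probability that $\n_t(1)\ge k_0$ somewhere in $[s,2s]$ is at most $CN^5/s$. The sum over $s>N^6$ is at most $C/N$. \qed

\subsection{Proof of Proposition \ref{P2}}

\textbf{Step 1: proof of (a).}
The hypothesis gives $\|G_{t+4\rho^2}*\mu_0\|_\infty\le C$ for all $t\ge0$, and $L\le N\rho^2$. Let $\zeta$ be the first time at which $\n_t(\rho)>C_1N\rho^2$. For large $C_1$, Proposition \ref{P1}(a) and \eqref{G3} give $\PP(\zeta\le T+1)\le1/N$. We stop all integrals at $\zeta$, and state the estimates on the event $\{\zeta>T+1\}$. The bounds on $\omega$ and $U$ follow at once. The bound on $\nabla K*\omega$ follows from $|\nabla K*\varpi_\rho(y)|\le C(\rho+|y|)^{-2}$.

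\medskip\noindent\textbf{Step 2: the drift is close to $U$ on average.}
Put $R^i=b^i-U(X^i)$, and let $q^i$ be as in Lemma \ref{L2} with $r=\rho$. The kernel
\[
K_\eps-K_\eps*\varpi_\rho=V_\eps*(K-K*\varpi_\rho)
\]
is supported in a disc of radius $C\max(\eps,\rho)$. It is bounded by $C/|x|$ if $\eps\le\rho$. It is bounded by $C\rho/\eps^2$ if $\eps>\rho$, because $\|K-K*\varpi_\rho\|_1\le C\rho$. The contribution of particle $i$ to $U(X^i)$ is at most $C/(N\rho)\le C\rho$. By (a), in both cases,
\[
|R^i|\le C(\rho+q^i).
\]

Cover $[0,T]$ by consecutive windows of length $w=\rho^2/L^2$. There are at most $N^2$ of them. On each window, apply Lemma \ref{L2} with $r=\rho$ and $m=C_1\rho^2$. By \eqref{Dtail} and \eqref{mart}, with probability at least $1-C/N$, for all particles and all windows,
\[
D_i\le C\rho^2,\qquad M_i\le Cm\sqrt{wL}\le C\rho^3,
\]
and the Brownian oscillation is at most $\rho/4$. So no particle moves by more than $\rho$ during a window.

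It follows that the indices $j$ that contribute to the sum in \eqref{near} start the window within $3\rho$ of $X^i$. There are at most $CN\rho^2$ of them. Hence \eqref{near} gives $\int q^i\le C\rho^3$ over each window, and
\begin{equation}\label{Rbd}
\int_{\rm window}|R^i_s|\,ds\le C\rho L^2w .
\end{equation}

\medskip\noindent\textbf{Step 3: proof of (b).}
Write $\lambda=\sqrt{t-s+r^2}\ge\rho$. Within a window, $\lambda$ and $\Theta_\lambda(x-X^i_s)$ change by bounded factors. By \eqref{env}, \eqref{env2} and \eqref{Rbd}, replacing $b^i$ by $U(X^i)$ in \eqref{mild} costs at most
\[
C\rho L^2\int_0^{T+1}\frac{ds}{\sqrt{s+r^2}}\le\frac{C\rho L^2}{1+r}.
\]
The integrand is now $\langle S_s,f\rangle$, with $f=U_s\cdot\nabla\psi_{t-s}(x-\cdot)$. By (a) and \eqref{env},
\[
|f-\varpi_\rho*f|\le C\rho\,(L\lambda^{-1}+\lambda^{-2})\,\Theta_\lambda(x-\cdot).
\]
So replacing $S_s$ by $\omega_s$ costs at most $C\rho L/(1+r)$ after integration in time. This proves (b).

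\medskip\noindent\textbf{Step 4: proof of (c).}
By Step 2, $\int_0^T|b^i|\le CL^2$, and no particle moves by more than $N$ on $[0,T]$. Suppose that $x$ is farther than $N^3$ from every initial position. By \eqref{env}, all the terms of \eqref{mild} other than $Z_t(x)$ are then $O(N^{-7})$. Hence $|Z_t(x)|\le N^{-3}$.

Put $\sigma^2=1/(Nr^2)$. By \eqref{env} and \eqref{env2}, the stopped integral $Z_t(x)$ has bracket at most
\[
\frac CN\int_0^t\frac{ds}{(s+r^2)^2}\le C\sigma^2 .
\]
Let $|x-x'|\le4r$ and $0\le t'-t\le4r^2$. The same bounds with $k=2,3$, together with $\partial_s\psi=\Delta\psi$, show that $Z_{t'}(x')-Z_t(x)$ has bracket at most
\[
\frac CN\Big(\frac{|x-x'|^2}{r^4}+\frac{t'-t}{r^4}+\frac{(t'-t)^2}{r^6}\Big)\le C\sigma^2\,\frac{|x-x'|^2+(t'-t)}{r^2}.
\]
By \eqref{mart}, the stopped field has sub-Gaussian increments for this parabolic metric.

Consider a cell with sides $2\kappa r$ in space and $2\kappa^2r^2$ in time. By Dudley's entropy bound in tail form \cite[Theorem 8.1.6]{Ve}, the oscillation of the field on the cell exceeds $C\kappa\sigma(1+y)$ with probability at most $2e^{-y^2}$. We use the cells based on the grid of mesh $\kappa r$ in space and $\kappa^2r^2$ in time. At most $N^{10}$ of them come within $N^3$ of an initial position. Take $y=4\sqrt L$, and apply \eqref{mart} at one point of each cell. Since $\sigma\sqrt L=\ell/r$, a union bound gives (c). \qed

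\appendix
\section{The truncated system and Sobolev norms}\label{App}

\begin{proof}[Proof of Corollary \ref{Cor}]
We start with the system \eqref{IPS}.

\medskip\noindent\textbf{Step 1: uniform convergence.}
By the Sobolev embedding, $g_0$ is bounded in probability in $C^{\alpha-2/p}$. Since also $\|S_0-\xin\|_{\rm BL}\to0$, we get $\|g_0-\xin\|_\infty\to0$ in probability, and $\xin$ is continuous. For $\beta<1/2$, Theorem \ref{T1}(ii) gives $g\to\xi$ uniformly. The inequality $\|K*f\|_\infty\le C\|f\|_1^{1/2}\|f\|_\infty^{1/2}$ then gives $K*g\to K*\xi$ uniformly.

\medskip\noindent\textbf{Step 2: Sobolev norms.}
Let $\beta<1/(2+2\alpha)$, so that $\ell h^{-1-\alpha}\to0$. We have $b^i=(K*g)(X^i)-K_h(0)/N$ and $|K_h(0)|\le C/h$. So all the $b^i$ are bounded by a constant with high probability. By \eqref{mild},
\[
g_t-Z_t=G_t*g_0-\int_0^t\nabla G_{t-s}*J_s\,ds,\qquad J_s=\frac1N\sum_ib^i_sV_h(\cdot-X^i_s),\qquad|J_s|\le Cg_s .
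\]
The operator $\nabla G_s*$ maps $L^p$ to $H^\alpha_p$ with norm at most $Cs^{-(1+\alpha)/2}$ for $s\le T$, and $\alpha<1$. Hence $g-Z$ is bounded in probability in $L^\infty([0,T];H^\alpha_p)$.

Proposition \ref{P2}(c), applied to $V$ and to its derivatives, and It\^o's isometry give, for $k=0,1$,
\[
\sup_{t\le T}\|\nabla^kZ_t\|_\infty=O_\PP(\ell h^{-1-k}),\qquad\EE\|\nabla^kZ_t\|_2^2\le CN^{-1}h^{-2-2k}.
\]
By interpolation, $Z\to0$ in probability in $L^\infty([0,T];C^\alpha)$ and in $L^2([0,T];H^\alpha_p)$. The remainder $g-Z$ converges uniformly to $\xi$ and is bounded in $L^\infty([0,T];H^\alpha_p)$. It therefore converges in both topologies of the statement.

\medskip\noindent\textbf{Step 3: self-interaction and truncation.}
Adding the constant $K_h(0)/N$ to each drift turns it into $(K*g)(X^i)$. By Girsanov's theorem, the relative entropy between the two laws on $[0,T]$ is at most $CT/(Nh^2)\to0$. So Steps 1 and 2 also hold for the modified system.

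It remains to show that each component of $K*\xi$ stays strictly below $M$ in absolute value, uniformly on $[0,T]\times\R^2$. The function $K*\xi$ is continuous and vanishes at infinity, so a pointwise strict inequality suffices. Fix $x$ and a unit vector $e$, and consider $f\mapsto e\cdot(K*f)(x)$ on probability densities bounded by $\|\xin\|_\infty$. Its unique maximizer is $\|\xin\|_\infty$ times the indicator function of a superlevel set of $e\cdot K(x-\cdot)$, which is a disc. The maximum is at most $c_K(1+\|\xin\|_\infty)\le M$. The density $\xi_t$ is continuous, so it is not the maximizer, and the inequality is strict.

Thus, with high probability, the drift of the modified system never reaches the truncation level on $[0,T]$. By pathwise uniqueness, on this event it coincides with the system of \cite{FOS}.
\end{proof}

\end{document}
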